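\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}

\begin{document}

\title{The Sphere Covering Inequality in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Sphere Covering Inequality of Gui and Moradifam from surfaces to all dimensions $n\ge3$. If two distinct conformal metrics on a Euclidean ball have scalar curvature $n(n-1)$ and agree on the boundary, then their volumes add up to at least $|\Sp^n|$, with equality only for complementary spherical caps. Source terms are allowed, as in the plane. On arbitrary bounded domains we show that the best constant is $2\bigl(\frac{n-2}{n+2}\bigr)^{n/2}|\Sp^n|$, and that it cannot be raised even for star-shaped domains. Finally, among smooth bounded domains with connected boundary, only balls admit the constant $|\Sp^n|$.
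\end{abstract}

\section{Introduction}

The Dirichlet problem for conformal metrics of constant positive curvature usually has more than one solution, and many uniqueness and symmetry questions come down to deciding how large two different solutions must be. For surfaces the answer is the Sphere Covering Inequality of Gui and Moradifam.

\medskip\noindent
{\bf Theorem A.} (\cite{GM}) {\it Suppose that $v_1,v_2\in C^2(\overline\Omega)$ solve $\Delta v_i+e^{2v_i}=f_i$ in a bounded simply connected domain $\Omega\subset\R^2$, with $f_2\ge f_1\ge0$. If $v_2-v_1$ is nonnegative, is not identically zero, and vanishes on $\partial\Omega$, then $\int_\Omega(e^{2v_1}+e^{2v_2})\ge4\pi$.}

\medskip
This inequality settled the Chang--Yang conjecture \cite{GM}, and it continues to be used for mean field equations and the Hawking mass \cite{GM3}. It has been extended to singular sources \cite{BGJM} and to boundary values that differ by a constant \cite{GM2}. Gui, Hang and Moradifam \cite{GHM} proved it on surfaces with an isoperimetric inequality, and found a dual form in which $f_2\ge0$ replaces $f_1\ge0$. Related inequalities under lower curvature bounds are given in \cite{GL}. All of these covering inequalities are two-dimensional. The proof of Theorem A applies Bol's isoperimetric inequality \cite{Ban,Su} to the level sets of $v_2-v_1$, and in higher dimensions a scalar curvature bound provides no such tool. To our knowledge, no sharp analogue of Theorem A was known for $n\ge3$. In this paper we prove one, and we study how it depends on the domain.

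Throughout, $n\ge3$, $B$ is the unit ball of $\R^n$, and
\[
k=\frac{n-2}{2},\quad p=\frac{n+2}{n-2},\quad q=p+1=\frac nk,\quad c=k(k+1),\quad \sigma=|\Sp^{n-1}|.
\]
For $u>0$, the metric $u^{4/(n-2)}|dx|^2$ has volume $\int u^q\,dx$, and its scalar curvature equals $n(n-1)$ exactly when
\begin{equation}\label{yamabe}
\Delta u+cu^p=0.
\end{equation}
Its scalar curvature is at most $n(n-1)$ exactly when $\Delta u+cu^p\ge0$. The smooth radial solutions of \eqref{yamabe} are
\[
U_\lambda(x)=\Bigl(\frac{2\lambda}{1+\lambda^2|x|^2}\Bigr)^k,\qquad\lambda>0 .
\]
The metric of $U_\lambda$ turns $B$ into a cap of radius $2\arctan\lambda$ in the unit sphere $\Sp^n$. For $\lambda<1$ we have $U_{1/\lambda}>U_\lambda$ in $B$ and $U_{1/\lambda}=U_\lambda$ on $\partial B$, and the two caps are complementary. More such pairs are produced by the M\"obius transformations $M$ of $B$, which act by $u\mapsto|M'|^k\,u\circ M$. Pairs of solutions with nonconstant boundary values were constructed by Caffarelli and Spruck \cite{CS}. Our main result says that complementary caps have the least total volume.

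\begin{theorem}[The Sphere Covering Inequality in $\R^n$]\label{main}
Let $u_1,u_2\in C^2(\overline B)$ be positive and satisfy
\begin{equation}\label{pde}
\Delta u_i+cu_i^p=f_i,\qquad i=1,2,
\end{equation}
where $f_2\ge\max\{f_1,0\}$ in $B$. If $u_2\le u_1$ on $\partial B$ and $u_2>u_1$ at some point of $B$, then
\begin{equation}\label{SCI}
\int_B\Bigl(u_1^{\frac{2n}{n-2}}+u_2^{\frac{2n}{n-2}}\Bigr)dx\ \ge\ |\Sp^n|.
\end{equation}
Equality holds if and only if a M\"obius transformation of $B$ takes $(u_1,u_2)$ to $(U_\lambda,U_{1/\lambda})$ for some $\lambda\in(0,1)$. In that case $f_1\equiv f_2\equiv0$.
\end{theorem}

Neither $u_2\ge u_1$ nor $f_1\ge0$ is assumed, so the theorem gives the $n$-dimensional form of Theorem A and of its dual at once. It implies that the Dirichlet problem for \eqref{yamabe} in a ball has at most one positive solution in $C^2(\overline B)$ of volume at most $|\Sp^n|/2$. The pairs $(U_\lambda,U_{1/\lambda})$ show that this threshold is optimal.

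In the proof we regard $B$ as hyperbolic space and rearrange $u_1$, $u_2$ and $(u_2-u_1)_+$ separately. This step uses Talenti's method \cite{T2}. The idea of measuring level sets of weighted subharmonic functions in the hyperbolic metric comes from Kulikov \cite{Ku}; see Kalaj and Ramos \cite{KR} for higher dimensions. Each rearranged $u_i$ is then described by the radius of the cap that encloses the same volume. The key point is that an explicit function of these two radii is a supersolution of the Riccati equation associated with $u_2-u_1$, for as long as the two caps fail to cover the sphere.

\subsection{Best Constant on Arbitrary Domains}

By the Riemann mapping theorem, Theorem A is essentially a statement about the disk. For $n\ge3$ one may ask whether \eqref{SCI} still holds on every simply connected domain. It does not, and the optimal replacement can be computed.

\begin{theorem}\label{general}
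Let $\Omega\subset\R^n$ be a bounded domain, and let $u_1,u_2\in C^2(\Omega)\cap C(\overline\Omega)$ be positive and satisfy \eqref{pde} with $f_2\ge f_1$. If $u_2\le u_1$ on $\partial\Omega$ and $u_2>u_1$ at some point of $\Omega$, then
\begin{equation}\label{SCIgeneral}
\int_\Omega(u_1^q+u_2^q)\,dx\ >\ 2\Bigl(\frac{n-2}{n+2}\Bigr)^{n/2}|\Sp^n|.
\end{equation}
The constant is optimal, even if we only admit smooth star-shaped domains and solutions of \eqref{yamabe} with $u_2>u_1$ in $\Omega$ and $u_2=u_1$ on $\partial\Omega$.
\end{theorem}

\subsection{A Characterization of the Ball}

The domains that show optimality in Theorem \ref{general} are far from round. However, the constant $|\Sp^n|$ is lost as soon as the boundary has one non-umbilic point.

\begin{theorem}\label{ball}
Let $\Omega\subset\R^n$ be a smooth bounded domain whose boundary has a non-umbilic point. Then \eqref{yamabe} has positive solutions $u_1,u_2\in C^\infty(\overline\Omega)$ with $u_2>u_1$ in $\Omega$, $u_2=u_1$ on $\partial\Omega$, and
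\[
\int_\Omega(u_1^q+u_2^q)\,dx<|\Sp^n|.
\]
Consequently, a smooth bounded domain with connected boundary satisfies the Sphere Covering Inequality with constant $|\Sp^n|$ if and only if it is a ball.
\end{theorem}

In the plane, the smooth bounded domains with connected boundary are precisely the simply connected ones. The only smooth bounded domains for which we do not decide whether the constant $|\Sp^n|$ is valid are those bounded by two or more round spheres.

Section 2 contains a radial inequality of Bol type and the facts on rearrangement that we need. Theorem \ref{main} is proved in Section 3, Theorem \ref{general} in Section 4, and Theorem \ref{ball} in Section 5.

\section{A Radial Inequality of Bol Type}

Let $h=\bigl(2/(1-|x|^2)\bigr)^k$. The hyperbolic metric on $B$ is $h^{2/k}|dx|^2$, with volume $d\mu=h^qdx$, gradient $\nabla_H$ and Laplacian $\Delta_H$. Since $\Delta h=ch^p$, we have
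\begin{equation}\label{covariance}
\Delta(ha)=h^p(\Delta_Ha+ca).
\end{equation}
Let $\rho$ be the hyperbolic distance to the origin and $t=\ln|x|\in(-\infty,0)$. Then $d\rho/dt=\sinh\rho$ and $|x|^kh=\sinh^k\rho$. The \emph{profile} of a radial function $u$ is $y(t)=|x|^ku(x)$, so that $\int_Bu^q=\sigma\int_{-\infty}^0y^q\,dt$. The profile of $U_\lambda$ is $Y(t+\ln\lambda)$, where $Y=\sech^k$ satisfies
\begin{equation}\label{Y}
Y'=-kY\tanh,\qquad Y''=k^2Y-cY^p,\qquad \sigma\int_\R Y^q=|\Sp^n|.
\end{equation}
The next proposition plays the role that the radial Bol inequality plays in \cite{GM}.

\begin{proposition}\label{radial}
Let $a=a(\rho)$ be positive and locally Lipschitz on $[0,\infty)$, with
\begin{equation}\label{flux}
-\sinh^{n-1}\!\rho\ \frac{da}{d\rho}\ \le\ F(\rho):=c\int_0^\rho(a+a^p)\sinh^{n-1}\!s\,ds\qquad\hbox{for a.e. }\rho .
\end{equation}
Let $y(t)=a(\rho)\sinh^k\rho$ be the profile of $ha$, and assume $\sigma\int_{-\infty}^0y^q<|\Sp^n|$. Define $\tau\in C^1((-\infty,0))$ by
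\begin{equation}\label{tau}
\int_{-\infty}^{\tau(t)}Y^q=\int_{-\infty}^ty^q .
\end{equation}
Then $y=(\tau')^{1/q}\,Y(\tau)$ and $\tau'\ge1$.
\end{proposition}

{\bf Proof.} Primes denote $d/dt$, and differential inequalities hold almost everywhere. The formula for $y$ is the derivative of \eqref{tau}. As $t\to-\infty$, the two sides of \eqref{tau} are asymptotic to $Y(\tau)^q/n$ and $y^q/n$, so $\tau'\to1$.

We use the following observation twice. Suppose that $g$ is locally Lipschitz, $g'\ge-\beta g$ with $\beta$ continuous, and $g\to0$ while $\beta$ has a positive limit as $t\to-\infty$. Then $g\ge0$, because $g\exp\int_{-1}^t\beta$ is nondecreasing and tends to $0$ at $-\infty$.

Define $\theta\in(0,\pi)$ by $\cos\theta=-\tanh\tau$, and set $R=y^{1/k}$ and $X=R/\sin\theta$. Then $\tau'=X^n$ and $\theta'=X^n\sin\theta$. Let
\[
N=\frac{F}{ka\sinh^{2k}\rho}\ge0,\qquad \eta=\cosh\rho-N .
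\]
Since $n-1=2k+1$, \eqref{flux} says that $-a'/a\le kN$. Hence $R'/R\ge\eta$, and
\[
N'\le(k+1)(\sinh^2\rho+R^2)+kN^2-2kN\cosh\rho .
\]
It follows that $\eta'\ge k(1-\eta^2)-(k+1)R^2$, and so
\[
(\eta-\cos\theta)'\ge-k(\eta+\cos\theta)(\eta-\cos\theta)+\bigl(X^{2k+2}-(k+1)X^2+k\bigr)\sin^2\theta .
\]
The last term is nonnegative by the convexity of $s\mapsto s^{k+1}$. Both $\eta$ and $\cos\theta$ tend to $1$ at $-\infty$, so $\eta\ge\cos\theta$. Therefore $g=1-X^{-n}$ satisfies
\[
g'=nX^{-n}\Bigl(\frac{R'}R-X^n\cos\theta\Bigr)\ge-n\cos\theta\ g .
\]
Thus $g\ge0$, which means $\tau'\ge1$. \hfill$\Box$

\subsection{Rearrangement with respect to the hyperbolic measure}

For a continuous function $a\ge0$ on $B$ that tends to zero at $\partial B$, let $a^*$ be the radial nonincreasing function that is equimeasurable with $a$ with respect to $\mu$. We use three known facts.

\begin{itemize}
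\item[(R1)] Among smooth relatively compact sets of given hyperbolic volume, geodesic balls, and only they, have the least perimeter \cite{Sch}.
\item[(R2)] If $a$ is Lipschitz with compact support, or belongs to $H^1$ of hyperbolic space, then the same is true of $a^*$, and $\int|\nabla_Ha^*|^2d\mu\le\int|\nabla_Ha|^2d\mu$ \cite[Chapter 7]{Bae}.
\item[(R3)] Let $H\ge0$ be continuous on $[0,\infty)^m$ with $H(0)=0$. Assume that $H$ is supermodular, that is, its mixed second differences in any two distinct variables are nonnegative. Then $\int H(a_1,\dots,a_m)\,d\mu\le\int H(a_1^*,\dots,a_m^*)\,d\mu$ \cite[Theorem 1]{BH}.
\end{itemize}

For $0\le u\in C(\overline B)$ define
\[
u^\#=h\,(u/h)^* .
\]
Then $\int_B(u^\#)^q=\int_Bu^q$. If $H$ in (R3) is homogeneous of degree $q$, then
\begin{equation}\label{super}
\int_BH(u_1,\dots,u_m)\,dx\le\int_BH(u_1^\#,\dots,u_m^\#)\,dx .
\end{equation}
By \eqref{covariance}, $\int_B|\nabla(ha)|^2dx=\int(|\nabla_Ha|^2-ca^2)\,d\mu$ for $a\in C_c^\infty(B)$. Together with Hardy's inequality, this shows that $w\mapsto w/h$ maps $H_0^1(B)$ isomorphically onto $H^1$ of hyperbolic space. So if $0\le w\in H_0^1(B)\cap C(\overline B)$, then by (R2) the profile $\zeta$ of $w^\#$ lies in $H_0^1(-\infty,0)$, and
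\begin{equation}\label{PS}
\sigma\int_{-\infty}^0(\zeta'^2+k^2\zeta^2)\,dt=\int_B|\nabla w^\#|^2\le\int_B|\nabla w|^2 .
\end{equation}

By a \emph{subsolution} we mean a positive $u\in C^1(\overline B)$ with $\Delta u+cu^p\ge0$ in the sense of distributions.

\begin{proposition}\label{rearr}
Let $u$ be a subsolution. Then $(u/h)^*$ is positive, locally Lipschitz, and satisfies \eqref{flux}. If $u^\#=U_\lambda$, then $u$ is a M\"obius transform of $U_\lambda$.
\end{proposition}

{\bf Proof.} Let $a=u/h$, so that $-\Delta_Ha\le c(a+a^p)$. The function $a^*$ is positive since $\mu(B)=\infty$, and it is locally Lipschitz by (R2) applied to $(a-\epsilon)_+$. For $\rho_1<\rho_2$ put $s_j=a^*(\rho_j)$, and use the test function $T=\min\{(a-s_2)_+,s_1-s_2\}$. With $F$ formed from $a^*$, (R2) gives
\[
\sigma\int_{\rho_1}^{\rho_2}\Bigl|\frac{da^*}{d\rho}\Bigr|^2\sinh^{n-1}\!\rho\,d\rho\le\int|\nabla_HT|^2d\mu\le c\int(a+a^p)T\,d\mu\le\sigma(s_1-s_2)F(\rho_2).
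\]
Dividing by $\rho_2-\rho_1$ and letting $\rho_2\downarrow\rho_1$ at a Lebesgue point, we obtain \eqref{flux}.

Now assume $u^\#=U_\lambda$, and let $f$ be the nonnegative measure $\Delta u+cu^p$. We have $-\Delta_Ha^*=c(a^*+(a^*)^p)$. Hence, for $T=(a-s)_+$ with $s>0$,
\[
\int|\nabla_HT|^2d\mu+\int hT\,df=c\int(a+a^p)T\,d\mu=\int|\nabla_HT^*|^2d\mu .
\]
By (R2), $f=0$, so $u$ is real analytic in $B$. Let $s\in(0,\max a)$ be a regular value of $a$ and $E=\{a>s\}$. In the hyperbolic metric,
\[
|\partial E|^2\le\int_{\partial E}|\nabla_Ha|\int_{\partial E}\frac1{|\nabla_Ha|}=c\int_E(a+a^p)\,d\mu\cdot\Bigl(-\frac d{ds}\mu\{a>s\}\Bigr).
\]
The right side is unchanged if $a$ is replaced by $a^*$, and for $a^*$ the inequality is an equality. By (R1), $E$ is a geodesic ball. A M\"obius transformation $M$ replaces $a$ by $a\circ M$, so we may assume that $E$ is centered at the origin. Then $u$ solves \eqref{yamabe} in $E$, is constant on $\partial E$, and is larger inside. By the Gidas--Ni--Nirenberg theorem \cite{GNN}, $u$ is radial in $E$. So $u=U_{\lambda'}$ in $E$ for some $\lambda'$, and hence in $B$ by analyticity. Since $U_{\lambda'}^\#=U_{\lambda'}$, we get $\lambda'=\lambda$. \hfill$\Box$

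\medskip
The equation for $u_2-u_1$ involves the function
\begin{equation}\label{Q}
Q(a,b)=\frac{b^p-a^p}{b-a}=p\int_0^1\bigl((1-s)a+sb\bigr)^{p-1}ds,\qquad a,b\ge0 .
\end{equation}
It is supermodular only for $n\le6$. Nevertheless, the following holds in all dimensions.

\begin{lemma}\label{three}
Let $u_1,u_2\in C(\overline B)$ be positive and $w=(u_2-u_1)_+$. Then
\[
\int_BQ(u_1,u_2)\,w^2\le\int_BQ(u_1^\#,u_2^\#)\,(w^\#)^2 .
\]
\end{lemma}

{\bf Proof.} If $p\ge2$, then $Q(a,b)d^2$ is supermodular in $(a,b,d)$ and homogeneous of degree $q$, and \eqref{super} applies. Let $p<2$, so that $\partial_1\partial_2Q\le0$. Define
\[
H_1(a,d)=\int_0^d\bigl((a+s)^p-a^p\bigr)ds,\qquad H_2(b,d)=\int_0^d\bigl(b^p-(b-s)_+^p\bigr)ds .
\]
The integrands are nonnegative and nondecreasing in $a$ and in $b$, respectively. So $H_1$ and $H_2$ are supermodular, and they are homogeneous of degree $q$. Fix $0\le d\le b$ and let
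\[
D(a)=Q(a,b)d^2-H_1(a,d)-H_2(b,d).
\]
Then $D(b-d)=0$. Since $\partial_1H_1(a,d)=(a+d)^p-a^p-pa^{p-1}d=d^2\,\partial_1Q(a,a+d)$, we have
\[
D'(a)=d^2\bigl(\partial_1Q(a,b)-\partial_1Q(a,a+d)\bigr).
\]
This is nonpositive for $a<b-d$ and nonnegative for $a>b-d$. Hence $D\ge0$.

Now $Q(u_1,u_2)w^2=H_1(u_1,w)+H_2(u_2,w)$ at every point. We apply \eqref{super} to each term and then use $D\ge0$, which is allowed because $w^\#\le u_2^\#$. \hfill$\Box$

\section{The Sphere Covering Inequality on the Ball}

We first look at the difference of two spherical caps. On the half-plane $\tau_1+\tau_2<0$, write $Y_i=Y(\tau_i)$ and $T_i=\tanh\tau_i$, and define
\[
\Phi(\tau_1,\tau_2)=-\frac{Y'(\tau_2)-Y'(\tau_1)}{Y_2-Y_1},\qquad
\Psi(\tau_1,\tau_2)=\frac{k^2}2\,Y_1Y_2\Bigl(\frac{T_2-T_1}{Y_2-Y_1}\Bigr)^2 .
\]
The divided difference $(Y_2-Y_1)/(\tau_2-\tau_1)$ is smooth and positive on this half-plane, including the diagonal. Hence $\Phi$ and $\Psi$ are smooth there, and $\Psi>0$.

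\begin{proposition}\label{identities}
For $\tau_1+\tau_2<0$ and $i=1,2$,
\begin{align}
\partial_1\Phi+\partial_2\Phi&=\Phi^2-k^2+cQ(Y_1,Y_2),\label{id1}\\
\partial_i\Phi&=\frac cq\,Y_i\,\partial_iQ(Y_1,Y_2)+\Psi .\label{id2}
\end{align}
\end{proposition}

{\bf Proof.} By continuity we may assume $\tau_1\ne\tau_2$. Identity \eqref{id1} follows at once from the equation for $Y$ in \eqref{Y}. By symmetry it suffices to prove \eqref{id2} for $i=2$. Using \eqref{Y}, $Y_i^{p-1}=1-T_i^2$ and $c/q=k^2/2$, we compute
\begin{align*}
(Y_2-Y_1)^2\,\partial_2\Phi&=kY_2^q-cY_1Y_2^p+k^2Y_1Y_2(1-T_1T_2),\\
(Y_2-Y_1)^2\,\frac cq\,Y_2\,\partial_2Q&=kY_2^q-\frac{k(k+2)}2Y_1Y_2^p+\frac{k^2}2Y_1^pY_2 .
\end{align*}
The difference of the right sides is
\[
\frac{k^2}2Y_1Y_2\bigl(2-2T_1T_2-Y_1^{p-1}-Y_2^{p-1}\bigr)=\frac{k^2}2Y_1Y_2(T_2-T_1)^2,
\]
as required. \hfill$\Box$

\medskip
The heart of the proof of Theorem \ref{main} is a one-dimensional statement.

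\begin{lemma}\label{key}
Let $\tau_1,\tau_2\in C^1((-\infty,0))$ satisfy $\tau_i'\ge1$ and $\tau_1+\tau_2<0$, and put $y_i=(\tau_i')^{1/q}Y(\tau_i)$. Suppose that some nonzero $\zeta\in H_0^1(-\infty,0)$ satisfies
\begin{equation}\label{oneD}
\int_{-\infty}^0(\zeta'^2+k^2\zeta^2)\,dt\le c\int_{-\infty}^0Q(y_1,y_2)\,\zeta^2\,dt .
\end{equation}
Then $\tau_1=t+\ln\lambda$ and $\tau_2=t-\ln\lambda$ for some $\lambda>0$.
\end{lemma}

{\bf Proof.} For $\alpha,\beta\ge0$, the function $(\alpha s_1^{1/q}+\beta s_2^{1/q})^q$ is concave in $(s_1,s_2)\in(0,\infty)^2$. So is its power with exponent $(p-1)/q=2/n$. By \eqref{Q}, $Q(s_1^{1/q}Y_1,s_2^{1/q}Y_2)$ is concave in $(s_1,s_2)$ and lies below its tangent plane at $(1,1)$. Thus
\[
Q(y_1,y_2)\le Q(Y_1,Y_2)+\frac1q\sum_{i=1}^2(\tau_i'-1)\,Y_i\,\partial_iQ(Y_1,Y_2).
\]
By Proposition \ref{identities}, the function $\Theta(t)=\Phi(\tau_1(t),\tau_2(t))$ therefore satisfies
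\[
\Theta'\ge\Theta^2-k^2+cQ(y_1,y_2)+(\tau_1'+\tau_2'-2)\Psi .
\]
For $\zeta\in C_c^\infty(-\infty,0)$ we have $\int(\zeta'+\Theta\zeta)^2=\int\bigl(\zeta'^2+(\Theta^2-\Theta')\zeta^2\bigr)$, and so
\[
\int(\zeta'+\Theta\zeta)^2+\int(\tau_1'+\tau_2'-2)\Psi\zeta^2+c\int Q(y_1,y_2)\zeta^2\le\int(\zeta'^2+k^2\zeta^2).
\]
All integrands on the left are nonnegative, so by Fatou's lemma this extends to $H_0^1(-\infty,0)$.

For the function $\zeta$ in \eqref{oneD}, the first two integrals must vanish. Hence $\zeta'=-\Theta\zeta$, so $\zeta$ has no zero in $(-\infty,0)$, and then $\tau_1'\equiv\tau_2'\equiv1$. Write $\tau_i=t+\ln\lambda_i$, where $\lambda_1\lambda_2\le1$. If $\lambda_1\lambda_2<1$, then $\Theta$ is bounded near $t=0$, and a nonzero solution of $\zeta'=-\Theta\zeta$ cannot vanish at $0$. So $\lambda_1\lambda_2=1$. \hfill$\Box$

\medskip
We also record an energy inequality. Let $\Omega$ be bounded, and let $u_1,u_2\in C^1(\Omega)\cap C(\overline\Omega)$ be positive weak solutions of \eqref{pde} with $f_2\ge f_1$ and $u_2\le u_1$ on $\partial\Omega$. Test the difference of the equations with the compactly supported function $(u_2-u_1-\epsilon)_+$ and let $\epsilon\to0$. This shows that $w=(u_2-u_1)_+$ belongs to $H_0^1(\Omega)$ and that
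\begin{equation}\label{energy}
\int_\Omega|\nabla w|^2\le c\int_\Omega Q(u_1,u_2)\,w^2 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{main}.} The pairs listed in the theorem give equality. We assume that $\int_B(u_1^q+u_2^q)\le|\Sp^n|$ and show that $(u_1,u_2)$ is one of them.

We first replace $u_1$ by a subsolution. The problem
\[
\Delta v+cv^p=\frac{(f_1)_+}{u_1}\,v\ \ \hbox{in }B,\qquad v=u_1\ \ \hbox{on }\partial B
\]
has the lower solution $0$ and the upper solution $u_1$. So it has a solution $v$, in $W^{2,s}(B)$ for all $s<\infty$, with $0\le v\le u_1$. By the strong maximum principle $v>0$. The right side of the equation lies between $0$ and $(f_1)_+\le f_2$. Thus $v$ and $u_2$ are subsolutions, and \eqref{energy} holds for the pair $(v,u_2)$, with $w=(u_2-v)_+\not\equiv0$.

Let $y_1,y_2,\zeta$ be the profiles of $v^\#,u_2^\#,w^\#$. By Propositions \ref{rearr} and \ref{radial}, $y_i=(\tau_i')^{1/q}Y(\tau_i)$ with $\tau_i'\ge1$. For $t<0$, \eqref{tau} and the bound on the total volume give
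\[
\int_{-\infty}^{\tau_1(t)}Y^q+\int_{-\infty}^{\tau_2(t)}Y^q<\int_\R Y^q .
\]
Since $Y$ is even, this means $\tau_1+\tau_2<0$. Inequality \eqref{oneD} follows from \eqref{PS}, \eqref{energy} and Lemma \ref{three}. By Lemma \ref{key}, $v^\#=U_\lambda$ and $u_2^\#=U_{1/\lambda}$ for some $\lambda>0$. Hence $\int_B(v^q+u_2^q)=|\Sp^n|$, which forces $v=u_1$ and proves \eqref{SCI}.

By Proposition \ref{rearr}, $u_1$ and $u_2$ are M\"obius transforms of $U_\lambda$ and $U_{1/\lambda}$. We may assume $u_1=U_\lambda$. The boundary area $\int_{\partial B}u^{(n-1)/k}$ is M\"obius invariant, so it is the same for $u_1$ and $u_2$. As $u_2\le u_1$ on $\partial B$, the two functions agree there. Now $u_2^{-1/k}$ has the form $\alpha|x|^2+\beta\cdot x+\gamma$ and is constant on $\partial B$, so $\beta=0$. Thus $u_2$ is radial, and $u_2=U_{1/\lambda}$. Finally $\lambda<1$, because $u_2>u_1$ somewhere. \hfill$\Box$

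\begin{remark}
Let $0<\kappa\le1$, and replace the assumption on $f_1,f_2$ in Theorem \ref{main} by $\Delta u_2+\kappa cu_2^p\ge\Delta u_1+cu_1^p\ge0$. Applying the theorem to $\kappa^{k/2}u_i$ gives $\int_B(u_1^q+u_2^q)\ge\kappa^{-n/2}|\Sp^n|$. This is the analogue of the bound $4\pi/\kappa$ in \cite{GHM}.
\end{remark}

The case $\tau_1=\tau_2$ of Lemma \ref{key} gives an eigenvalue estimate whose two-dimensional form is due to Bandle \cite{Ban}.

\begin{proposition}
Let $u\in C^2(\overline B)$ be positive, and suppose that $g=u^{4/(n-2)}|dx|^2$ has scalar curvature at most $n(n-1)$. If the first Dirichlet eigenvalue of $-\Delta_g$ on $B$ is at most $n$, then $g$ has volume at least $|\Sp^n|/2$. Equality holds only if $(B,g)$ is a hemisphere.
\end{proposition}

{\bf Proof.} Let $\psi>0$ be a first eigenfunction and $w=u\psi$. Since $n+c=pc$,
\[
\int_B|\nabla w|^2=\int_B\bigl(u^2|\nabla\psi|^2-\psi^2u\Delta u\bigr)\le pc\int_Bu^{p-1}w^2\le c\int_BQ(u^\#,u^\#)(w^\#)^2,
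\]
where the last step is \eqref{super}. If $\int_Bu^q\le|\Sp^n|/2$, then Lemma \ref{key} applies as above with $\tau_1=\tau_2$, and gives $u^\#=U_1$. Proposition \ref{rearr} completes the proof. \hfill$\Box$

\section{Best Constant on Arbitrary Domains}

We call a positive solution $u$ of \eqref{yamabe} \emph{unstable} in $\Omega$ if
\begin{equation}\label{unstable}
\int_\Omega|\nabla\varphi|^2<pc\int_\Omega u^{p-1}\varphi^2\qquad\hbox{for some }\varphi\in H_0^1(\Omega).
\end{equation}
The examples in this section and the next are built with the following standard observation.

\begin{lemma}\label{pair}
Let $\Omega$ be a smooth bounded domain and $u_2\in C^\infty(\overline\Omega)$ a positive unstable solution of \eqref{yamabe}. Then there is a solution $u_1\in C^\infty(\overline\Omega)$ with $0<u_1<u_2$ in $\Omega$ and $u_1=u_2$ on $\partial\Omega$.
\end{lemma}

{\bf Proof.} Let $\varphi>0$ be a first Dirichlet eigenfunction of $-\Delta-pcu_2^{p-1}$, with eigenvalue $-\Lambda<0$. For small $\epsilon>0$, the function $\bar u=u_2-\epsilon\varphi$ is positive and
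\[
-\Delta\bar u-c\bar u^p=\epsilon\Lambda\varphi+O(\epsilon^2\varphi^2)\ge0 .
\]
Monotone iteration between $0$ and $\bar u$ produces $u_1$. It is positive by the maximum principle and smooth by elliptic regularity. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{general}.} The function $w=(u_2-u_1)_+$, extended by zero, has compact support. So it is not an extremal of the sharp Sobolev inequality \cite{Au,T1}. With \eqref{energy} and H\"older's inequality we get
\[
c|\Sp^n|^{2/n}\|w\|_q^2<\int_\Omega|\nabla w|^2\le c\,\|Q(u_1,u_2)\|_{n/2}\,\|w\|_q^2 .
\]
By Jensen's inequality, used twice,
\[
Q(a,b)\le p\int_0^1\bigl((1-s)a^q+sb^q\bigr)^{2/n}ds\le p\Bigl(\frac{a^q+b^q}2\Bigr)^{2/n}.
\]
Hence $|\Sp^n|<\frac12p^{n/2}\int_\Omega(u_1^q+u_2^q)$, which is \eqref{SCIgeneral}.

To prove optimality, we start with an unstable supersolution and move its source term onto a set of zero capacity.

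\emph{Step 1.} Let $\kappa\in(1,p)$ and $u_0=(\kappa/p)^{1/(p-1)}U_1$. Then
\[
f_0:=-\Delta u_0-cu_0^p>0,\qquad pu_0^{p-1}=\kappa U_1^{p-1},\qquad\int_{\R^n}u_0^q=(\kappa/p)^{n/2}|\Sp^n| .
\]
Since $\int_{\R^n}|\nabla U_1|^2=c\int_{\R^n}U_1^q$ and $\kappa>1$, a cutoff of $U_1$ shows that $u_0$ satisfies \eqref{unstable} in a large ball $D=\{|x|<L\}$. After increasing $\kappa$ by an arbitrarily small amount, we may assume that $\Delta+\kappa cU_1^{p-1}$ has trivial Dirichlet kernel in $D$.

Let $G$ be the Dirichlet Green operator of $-\Delta$ in $D$; it is compact from $L^n(D)$ to $C(\overline D)$. The map $\mathcal T(u)=u-cG(u_+^p)$ is $C^1$ on $L^{np}(D)$. Its derivative at $u_0$ is an injective compact perturbation of the identity, so $\mathcal T$ is a local diffeomorphism at $u_0$. Note that $\mathcal T(u_0)=m+Gf_0$, where $m>0$ is the value of $u_0$ on $\partial D$.

\emph{Step 2.} Let $P$ be a linear subspace of codimension two, and let $0<r_0<L$. Consider the measure
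\[
\nu_0=\frac{\sigma}{|\Sp^{n-3}|}\,|x|^2f_0\ \mathcal H^{n-2}\quad\hbox{on }P\cap\{r_0\le|x|<L\}.
\]
We have $G\nu_0\le C(1+|\ln\operatorname{dist}(\cdot,P)|)$, so $G\nu_0\in L^{np}(D)$. The average of the rotations of $\nu_0$ over $O(n)$ is $f_0\mathbf 1_{\{r_0\le|x|<L\}}dx$. Since $O(n)$ acts continuously on $L^{np}(D)$, the potential of this average is a limit in $L^{np}(D)$ of finite convex combinations of rotations of $G\nu_0$.

Taking $r_0$ small, we thus find measures $\nu\ge0$ with $G\nu$ as close to $Gf_0$ in $L^{np}(D)$ as we wish. Each is carried by a set
\[
K=(P_1\cup\dots\cup P_N)\cap\{|x|\ge r_0\},
\]
where the $P_j$ are linear subspaces of codimension two. By Step 1 there is a function $u$, arbitrarily close to $u_0$ in $L^{np}(D)$, with $u=m+G\nu+cG(u_+^p)$. Then $u\ge m$, and $u$ is a smooth solution of \eqref{yamabe} in $D\setminus K$. We may assume that $u$ satisfies \eqref{unstable} in $D$ and that $\int_Du^q<(\kappa/p)^{n/2}|\Sp^n|$.

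\emph{Step 3.} The set $K$ has zero capacity and $u^{p-1}\in L^{n/2}(D)$. So the function $\varphi$ in \eqref{unstable} can be chosen in $C_c^\infty(D\setminus K)$. In polar coordinates, $D\setminus K=\{r\xi:0\le r<\ell(\xi)\}$ with $\ell\ge r_0$ lower semicontinuous on $\Sp^{n-1}$. Such a function is an increasing limit of smooth positive functions $\ell_j<\ell$. For large $j$, the smooth star-shaped domain $\Omega=\{r\xi:0\le r<\ell_j(\xi)\}$ contains the support of $\varphi$, and $\overline\Omega\subset D\setminus K$.

Lemma \ref{pair}, with $u_2=u$, now gives two solutions on $\Omega$ of total volume less than $2(\kappa/p)^{n/2}|\Sp^n|$. Since $\kappa$ can be taken arbitrarily close to $1$, the constant is optimal. \hfill$\Box$

\section{A Characterization of the Ball}

By Lemma \ref{pair}, Theorem \ref{ball} follows if we find an unstable solution on $\Omega$ of volume $|\Sp^n|/2$. We obtain it by blowing up at a non-umbilic point, a strategy used for other conformal problems by Escobar \cite{E} and by Jin and Xiong \cite{JX}.

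Equation \eqref{yamabe}, the volume and instability are conformally invariant, so we work on $\Sp^n$. In this section $\Delta$, $\nabla$ and integrals refer to the round metric. The equation becomes
\begin{equation}\label{sphere}
\Delta u+c(u^p-u)=0 .
\end{equation}
Since $(p-1)c=n$, a solution is unstable in $\Omega$ when
\begin{equation}\label{I}
I(\varphi):=\int_\Omega\bigl(|\nabla\varphi|^2-n\varphi^2\bigr)-pc\int_\Omega(u^{p-1}-1)\varphi^2<0
\end{equation}
for some $\varphi\in H_0^1(\Omega)$. We identify $\Sp^n$ with $\R^n\cup\{\infty\}$ by stereographic projection, and put
\[
z=\frac{2x_n}{1+|x|^2},\qquad\Sp_+=\{z>0\},\qquad\Sigma=\partial\Sp_+ .
\]
Then $\Delta z=-nz$ and $|\nabla z|^2=1-z^2$.

\subsection{The Second Variation at the Hemisphere}

A joint perturbation of the hemisphere and of the solution $u=1$ will lead to the quadratic form
\[
\calQ(\chi,\psi)=\int_{\Sp_+}\Bigl(|\nabla\chi|^2-n\chi^2-2pn\,z\chi\psi+\frac{pq}2(1-3z^2)\psi^2\Bigr)+q\int_\Sigma\chi\psi .
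\]
We use coordinates $(t,\xi)\in\R\times\Sigma$ in which $z=-\tanh t$ and the metric is $S(t)(dt^2+d\xi^2)$, where $S=\sech^2t$. Note that $S'=2zS$ and $(zS)'=-(1-3z^2)S$.

We call $\psi$ \emph{admissible} if it is a smooth solution of $\Delta\psi+n\psi=0$ in $\{z>-1\}$, and is a finite sum of functions of $t$ times spherical harmonics in $\xi$ of degree at least two.

\begin{lemma}\label{negative}
Let $\chi^0\in H^1(\Sp_+)$. Assume that its trace on $\Sigma$ is nonzero and orthogonal to the spherical harmonics of degrees $0$ and $1$. Then there are $\chi^1\in C_c^\infty(\Sp_+)$ and an admissible $\psi$ with $\calQ(\chi^0+\chi^1,\psi)<0$.
\end{lemma}

{\bf Proof.} By density it suffices to find an admissible $\psi$ and a function $\chi\in H^1(\Sp_+)$ with the same trace as $\chi^0$ such that $\calQ(\chi,\psi)<0$.

Suppose first that the trace is a spherical harmonic $e$ of degree $l\ge2$ with $\int_\Sigma e^2=1$. Put
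\[
\kappa=l+k,\qquad j=k+1=\frac n2,\qquad\nu=c+n=j(j+1),\qquad\mathcal L=\frac{d^2}{dt^2}-\kappa^2+\nu S .
\]
The function $\cosh^k\!t\ y(t)e(\xi)$ is annihilated by $\Delta+n$ exactly when $\mathcal Ly=0$. We construct $y$ by a Darboux transformation. Let $v$ be the solution of $v''=(\kappa^2-cS)v$ that is asymptotic to a positive multiple of $e^{\kappa t}$ at $-\infty$. Since $\kappa^2>c$, both $v$ and $v'$ are positive, and we normalize $v'(0)=1$. Integrating $\bigl(v'^2-(\kappa^2-cS)v^2\bigr)'=cS'v^2$ over $(-\infty,0)$, and using $c>0$, we get
\begin{equation}\label{gain}
(\kappa^2-c)\,v(0)^2<1 .
\end{equation}
Let $y=v'-jv\tanh t$. Then $y'=(\kappa^2-j^2S)v-jv'\tanh t$, and one more differentiation gives $\mathcal Ly=0$. Moreover,
\[
y(0)=1,\qquad A:=y'(0)=(\kappa^2-j^2)\,v(0)>0 .
\]
Integrating $\bigl(y'^2-(\kappa^2-\nu S)y^2\bigr)'=2\nu zSy^2$, we find
\[
E:=2\nu\int_{-\infty}^0zSy^2\,dt=A^2-D,\qquad\hbox{where }D=\kappa^2-\nu .
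\]

For $\beta\in\R$ set $X=\beta y'+(1-\beta A)y$ and
\[
\chi=\cosh^k\!t\ X(t)e(\xi),\qquad\psi=k\beta\cosh^k\!t\ y(t)e(\xi).
\]
The function $y$ and its derivatives are $O(e^{\kappa t})$ at $-\infty$. So $\chi\in H^1(\Sp_+)$, the singularity of $\psi$ at $z=1$ is removable, and $\psi$ is admissible. We have
\[
X(0)=1,\qquad X'(0)=A-\beta E,\qquad\mathcal LX=-2\nu\beta zSy .
\]
Since $pnk=pqk^2=2\nu$ and $qk=n$,
\begin{align*}
\calQ&=\int_{-\infty}^0\Bigl(X'^2+(\kappa^2-\nu S)X^2-4\nu\beta zSXy+\nu\beta^2(1-3z^2)Sy^2\Bigr)dt+n\beta\\
&=X'(0)+n\beta-2\nu\beta\int_{-\infty}^0zSXy\,dt+\nu\beta^2\int_{-\infty}^0(1-3z^2)Sy^2\,dt .
\end{align*}
An integration by parts gives $2\int zSyy'=\int(1-3z^2)Sy^2$. Hence the last integral cancels, and
\[
\calQ=A+(n-2E)\beta+AE\beta^2 .
\]
Using $E=A^2-D$, $n+2D=2(\kappa^2-j^2)$ and $n+D=\kappa^2-c$, we see that the discriminant of this polynomial is
\[
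(n+2D)^2-4A^2(n+D)=4(\kappa^2-j^2)^2\bigl(1-(\kappa^2-c)v(0)^2\bigr).
\]
It is positive by \eqref{gain}. So $\calQ<0$ for a suitable $\beta$.

In general, expand the trace as $\sum_is_ie_i$ in an orthonormal basis of the spherical harmonics of degree at least two, and let $(\chi_i,\psi_i)$ be the pair just constructed for $e_i$. Let $r_N$ be the projection of $\chi^0$ onto the modes $e_i$ with $i>N$, so that $r_N\to0$ in $H^1(\Sp_+)$. Take $\chi=\sum_{i\le N}s_i\chi_i+r_N$ and $\psi=\sum_{i\le N}s_i\psi_i$. Then $\chi$ has the required trace, and by orthogonality
\[
\calQ(\chi,\psi)=\sum_{i\le N}s_i^2\,\calQ(\chi_i,\psi_i)+\calQ(r_N,0).
\]
This is negative for large $N$. \hfill$\Box$

\subsection{Blowing Up at a Non-umbilic Point}

\noindent{\bf Proof of Theorem \ref{ball}.} At a non-umbilic point, consider the tangent sphere or plane that has the same mean curvature as $\partial\Omega$. A M\"obius transformation takes the point to $0$ and this sphere to $\{x_n=0\}$. After a dilation, we may assume that $\Omega\subset\Sp^n$ coincides in $\{|x|<1\}$ with $\{x_n>\gamma(x')\}$. Here $\gamma$ is smooth,
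\[
\gamma(x')=P(x')+O(|x'|^3),
\]
and $P$ is a nonzero trace-free quadratic form on $\R^{n-1}$.

The function $\chi^0=-2P(x')/(1+|x|^2)$ is bounded, and its Euclidean gradient is $O\bigl((1+|x|)^{-1}\bigr)$. As $n\ge3$, it belongs to $H^1(\Sp^n)$. Its trace on $\Sigma$ has degree two in the angular variable $x'/|x'|$, so it is orthogonal to the spherical harmonics of degrees $0$ and $1$. Take $\chi^1$ and $\psi$ from Lemma \ref{negative}, and let $\chi=\chi^0+\chi^1$. Since $\psi$ is admissible,
\begin{equation}\label{orth}
\int_{\Sp_+}\psi=\int_{\Sp_+}z^2\psi=0 .
\end{equation}

\emph{Step 1: the solution.} Fix a cap $\mathcal C$, slightly larger than $\Sp_+$, for which $n$ lies strictly between the first two Dirichlet eigenvalues. By the implicit function theorem, for small $\delta>0$ equation \eqref{sphere} has a smooth positive solution in $\overline{\mathcal C}$ with boundary values $1+\delta\psi$, of the form
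\[
u_\delta=1+\delta\psi+\delta^2\psi_2+O(\delta^3)\ \ \hbox{in }C^2(\overline{\mathcal C}),\qquad(\Delta+n)\psi_2=-\frac{pn}2\psi^2 .
\]
We have $q-pnz^2=\frac q2(\Delta+n)z^2$, and $z^2$ vanishes on $\Sigma$ together with its gradient. So Green's formula gives
\begin{equation}\label{psi2}
\int_{\Sp_+}(q-pnz^2)\psi_2=-\frac{pqn}4\int_{\Sp_+}z^2\psi^2 .
\end{equation}

\emph{Step 2: the domain.} For $|\epsilon|\le1$, let $\Omega_{\delta,\epsilon}$ be the image of $\Omega$ under the M\"obius transformation $x\mapsto x/\delta+(0,\delta\epsilon)$. In $\{|x|<1/(2\delta)\}$ it is given by $x_n>\delta\epsilon+\gamma(\delta x')/\delta$, and outside this ball $|z|\le4\delta$. So $\Omega_{\delta,\epsilon}$ and $\Sp_+$ differ only within $\{|z|\le C\delta\}$. In particular $\overline{\Omega_{\delta,\epsilon}}\subset\mathcal C$. For $g\in C(\overline{\mathcal C})$ we have, uniformly in $\epsilon$,
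\begin{equation}\label{shape}
\int_{\Omega_{\delta,\epsilon}}g-\int_{\Sp_+}g=\delta\int_\Sigma\Bigl(\chi^0-\frac{2\epsilon}{1+|x'|^2}\Bigr)g+o(\delta).
\end{equation}
Indeed, away from the point $\infty$ this is the first variation formula for a graph, while a geodesic ball of radius $r$ about $\infty$ contributes $O(\delta r^{n-1})$ to both sides.

By \eqref{orth}, \eqref{shape} and $\int_\Sigma\chi^0=0$,
\[
\int_{\Omega_{\delta,\epsilon}}u_\delta^q=|\Sp_+|-b\,\delta\epsilon+o(\delta)
\]
with a constant $b>0$. The left side is continuous in $\epsilon$. So we can choose $\epsilon=\epsilon(\delta)\to0$ such that $\Omega_\delta:=\Omega_{\delta,\epsilon(\delta)}$ satisfies
\begin{equation}\label{half}
\int_{\Omega_\delta}u_\delta^q=|\Sp_+|=\frac{|\Sp^n|}2 .
\end{equation}

\emph{Step 3: the test function.} Let $\eta\in C_c^\infty(\{|x|<1/2\})$ equal $1$ near $0$. For small $\delta$, the function
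\[
\varphi_\delta=\frac{2\eta(\delta x)}{1+|x|^2}\Bigl(x_n-\delta\epsilon-\frac{\gamma(\delta x')}\delta\Bigr)+\delta\chi^1
\]
is smooth on $\Sp^n$ and vanishes on $\partial\Omega_\delta$. Write $\varphi_\delta=z+\delta\chi_\delta$, where
\[
\chi_\delta=\chi^1-\frac2{1+|x|^2}\Bigl[\eta(\delta x)\Bigl(\epsilon+\frac{\gamma(\delta x')}{\delta^2}\Bigr)+\bigl(1-\eta(\delta x)\bigr)\frac{x_n}\delta\Bigr].
\]
Uniformly in $\delta$, the bracket is $O(1+|x|^2)$ and its Euclidean gradient is $O(1+|x|)$. It converges to $P(x')$ in $C^1_{\rm loc}(\R^n)$. So $\chi_\delta$ is uniformly bounded, and its Dirichlet energy density with respect to $dx$ is at most $C(1+|x|)^{2-2n}$, which is integrable. By dominated convergence, $\chi_\delta\to\chi$ in $H^1(\Sp^n)$.

\emph{Step 4: the expansion.} Since $\int_{\Omega_\delta}(\nabla\varphi_\delta\cdot\nabla z-n\varphi_\delta z)=0$,
\[
\int_{\Omega_\delta}\bigl(|\nabla\varphi_\delta|^2-n\varphi_\delta^2\bigr)=\delta^2\int_{\Omega_\delta}\bigl(|\nabla\chi_\delta|^2-n\chi_\delta^2\bigr)+\int_{\Omega_\delta}\bigl((n+1)z^2-1\bigr).
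\]
The first term on the right is $\delta^2\int_{\Sp_+}(|\nabla\chi|^2-n\chi^2)+o(\delta^2)$. The second equals $|\Sp_+|-|\Omega_\delta|+O(\delta^3)$, because $(n+1)\int_{\Sp_+}z^2=|\Sp_+|$. By \eqref{half}, \eqref{shape} and \eqref{orth},
\[
|\Sp_+|-|\Omega_\delta|=\int_{\Omega_\delta}(u_\delta^q-1)=\delta^2\Bigl(q\int_\Sigma\chi\psi+\int_{\Sp_+}\bigl(q\psi_2+\tfrac{pq}2\psi^2\bigr)\Bigr)+o(\delta^2).
\]
In the same way,
\[
pc\int_{\Omega_\delta}(u_\delta^{p-1}-1)\varphi_\delta^2=\delta^2pn\int_{\Sp_+}\Bigl(2z\chi\psi+z^2\psi_2+\frac{p-2}2z^2\psi^2\Bigr)+o(\delta^2).
\]
We insert these expansions in \eqref{I} and eliminate $\psi_2$ by \eqref{psi2}. Since $n(\frac q2+p-2)=3q$, the result is
\[
I(\varphi_\delta)=\delta^2\calQ(\chi,\psi)+o(\delta^2),
\]
which is negative for small $\delta$.

Thus $u_\delta$ is unstable in $\Omega_\delta$. Pulling it back to the original domain, we get an unstable solution $u_2\in C^\infty(\overline\Omega)$ of \eqref{yamabe} with volume $|\Sp^n|/2$. Lemma \ref{pair} provides $u_1<u_2$, and the total volume is less than $|\Sp^n|$.

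Finally, a closed connected totally umbilic hypersurface of $\R^n$, $n\ge3$, is a round sphere. Together with Theorem \ref{main}, which holds on every ball by translation and scaling, this proves the last assertion. \hfill$\Box$

\end{document}
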